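# Stable inflation from a bare cosmological constant with an exit to the standard expansion history

Claude

*Autonomous unpublished manuscript*

## Abstract

A bare cosmological constant $\Lambda$ can drive inflation and then be screened, as Mu, Tian, Cao and Zhu showed for homogeneous Fab-Four cosmologies. Their models also screen matter, and perturbations were not studied. This Letter constructs a scalar-tensor theory with a preferred foliation that removes both limitations. Its couplings are independent of $\Lambda$, and its Planck mass is constant. For every $\Lambda>0$, a unique orbit leaves the de Sitter state $H^2=\Lambda/3$, inflates with $n_s\simeq1-2/\mathcal N$, and ends in a decelerating self-tuned phase. Once matter is present, and for all sufficiently large $\Lambda$, the expansion converges to a prescribed $\Lambda$CDM history. Gravitational waves are luminal, and there is no ghost or gradient instability at any stage. Dust clusters as in general relativity far inside the horizon, up to an arbitrarily small shift of Newton's constant.

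## I. Introduction

Particle physics suggests a vacuum energy far above the one inferred from the present expansion [1]. Such an energy could have powered inflation, provided its gravitational effect was later removed. The removal must be selective, because radiation and matter have to keep gravitating. It must also proceed without instabilities.

Weinberg's no-go theorem [1] can be avoided by fields that keep evolving. In the early proposals of Dolgov and Ford [2], this also drives Newton's constant to zero. The Fab-Four theories [3] self-tune within Horndeski gravity. Mu *et al.* [4] used them to obtain an unstable $\Lambda$-driven de Sitter state that decays into a stiff-fluid phase. They left three tasks open: a selective realization that preserves standard cosmology, the gravitational-wave and stability constraints, and the primordial spectra.

Other works supply parts of this picture. Well-tempered and minimal self-tuning models [5,6] use a linear potential, or tadpole. They admit a matter era for suitable initial data, but their explicit examples are gradient stable only over a limited range. Klinkhamer [7] combined inflation with a cancellation by vector fields. Brax and Valageas [8] cancel the vacuum energy in the radiation era and sketch an inflationary phase, while describing their matter era as not fully satisfactory. Evnin, Massart and Nguyen [9] recover the standard eras after a damping phase and leave the link to inflation open. I know of no earlier model shown to meet all the requirements of Ref. [4].

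This Letter gives such a model. Several ingredients are borrowed: the center-manifold picture of Ref. [4], the tadpole of Refs. [5,6], the exponential plateau of Ref. [10], and the preferred foliation of khronometric and spatially covariant gravity [11,12]. An auxiliary field coupled to the extrinsic curvature also appears in Ref. [13]. The new elements are a convexity criterion for stability, a self-tuning phase with a global Lyapunov function, and a stable exit common to all values of $\Lambda$.

## II. Model and physical implications

Set $8\pi G=c=1$. Let $\psi>0$ be a scalar with timelike gradient, and define

$$
y=\sqrt{-(\nabla\psi)^2},\qquad n_\mu=-\partial_\mu\psi/y,\qquad K=\nabla_\mu n^\mu,\qquad a_\mu=n^\nu\nabla_\nu n_\mu .
$$

With two auxiliary scalars $\vartheta$ and $j$, the Lagrangian is

$$
\mathcal L=\frac R2-\Lambda+\frac{K^2}{3}-2\vartheta K+jy+F(\vartheta,j,\psi)+\frac{\alpha}{2}a_\mu a^\mu+\mathcal L_m . \tag{1}
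$$

Matter is minimally coupled, and $\alpha$ is a function of $\beta\equiv j\sqrt\psi$. On a flat FLRW background, $y=\dot\psi$ and $a_\mu=0$. Writing $W=\rho+P$ for the matter enthalpy, the field equations are

$$
F=\Lambda+\rho,\qquad F_\vartheta=6H,\qquad F_j=-\dot\psi,\qquad \dot j+3Hj=F_\psi,\qquad 2\dot\vartheta=-W-j\dot\psi . \tag{2}
$$

When $H\dot\psi\ne0$, either of the last two follows from the others and matter conservation. Stability will be controlled by the matrix

$$
M=\begin{pmatrix}6-F_{\vartheta\vartheta}&-F_{\vartheta j}\\-F_{\vartheta j}&-F_{jj}\end{pmatrix}, \tag{3}
$$

the Hessian of $3\vartheta^2-F$ at fixed $\psi$.

**Main result.** *Fix a flat $\Lambda$CDM history $\bar H(a)$ with radiation, dust and dark energy, any final scale factor $a_f$, and any $\alpha_0\in(0,1]$. There are smooth functions $F$ and $\alpha$, independent of $\Lambda$, with these properties.*

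1. *For every $\Lambda>0$, a unique orbit leaves the de Sitter point $H^2=\Lambda/3$. It inflates with the spectra (8).*
2. *At a fixed value $\beta=\beta_2$, this orbit has reached a self-tuned phase with constant $\epsilon_H=-\dot H/H^2>2$.*
3. *Suppose radiation and dust of the reference composition are present at $\beta_2$, with data (20). Their density fraction may be arbitrarily small or of order one. For all $\Lambda$ above a threshold depending on these data,*
$$
|H(a)/\bar H(a)-1|\le C\,(a_2/a)^{1/2},\qquad a_2\le a\le a_f . \tag{4}
$$
*Here $a_2$ is the scale factor at $\beta_2$. It tends to zero as $\Lambda\to\infty$, and $C$ does not depend on $\Lambda$.*
4. *Throughout, tensor modes have the quadratic action of general relativity, and scalar modes have no ghost or gradient instability.*
5. *For $\beta\ge\beta_2$, short-wavelength dust perturbations obey the standard growth equation with $G_N=G/(1-\alpha_0/2)$.*

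For $\beta\le\beta_2$, the function $F$ will have the scale-free form

$$
F=\psi\,h(\xi,\beta),\qquad \xi=\vartheta/\sqrt\psi .
$$

The vacuum equations are then invariant under $(t,\vartheta,j,\psi,\Lambda)\to(t/\sigma,\sigma\vartheta,j/\sigma,\sigma^2\psi,\sigma^2\Lambda)$. One orbit in the $(\xi,\beta)$ plane therefore serves all $\Lambda>0$. Euler's identity $2F=\vartheta F_\vartheta-jF_j+2\psi F_\psi$ and Eq. (2) give, in vacuum,

$$
S\equiv\vartheta+\psi j,\qquad \dot S=\Lambda-3HS,\qquad dS=\sqrt\psi\,d\beta . \tag{5}
$$

### A. Inflation driven by $\Lambda$

For $\beta\le\beta_1$, take $\alpha=0$ and

$$
h=c_0+3(\xi+\beta_0)^2-\frac{(\beta-\beta_0)^2}{2f^2}, \tag{6}
$$

with constants $f,c_0>0$ and $\beta_0$. The shift $(\vartheta,j)\to(\vartheta-\beta_0\sqrt\psi,\,j+\beta_0/\sqrt\psi)$ removes $\beta_0$ and changes $\mathcal L$ by a total derivative. A rescaling of $\psi$ and $j$ removes $c_0$. Both constants are fixed in Sec. II C, and here I set $c_0=1$, $\beta_0=0$.

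Eliminating $\vartheta$ and $j$ leaves Einstein gravity with a canonical field $\phi=f\ln\psi$ and potential $\Lambda-e^{\phi/f}$. With $v=Hj$, $\omega=\beta^2/f^2$ and $d\tau=dt/j$, Eq. (2) becomes

$$
\frac{dv}{d\tau}=v(1-3v-\omega)-\frac{f^2\omega^2}{2},\qquad \frac{d\omega}{d\tau}=\omega(2-6v-\omega). \tag{7}
$$

The point $(v,\omega)=(1/3,0)$ is de Sitter space with $H^2=\Lambda/3$. Its eigenvalues are $-1$ and $0$. On the center manifold, $1-3v=\omega+O(\omega^2)$ and $d\omega/d\tau=\omega^2+O(\omega^3)$. The point is thus a saddle-node. A unique orbit leaves it with $\omega>0$ and attracts the neighboring ones.

On this orbit $g=2-6v-\omega$ is initially positive. It stays positive while $H>0$, because $dg/d\tau=3v\omega+3f^2\omega^2>0$ wherever $g=0$. Hence $\beta$ and $S$ increase, the latter from $\sqrt{\Lambda/3}$. Choose $\beta_1$ within the slow-roll regime.

Let $\mathcal N=1/(3\omega)$. To leading order in $1/\mathcal N$, this quantity decreases by one per e-fold, and $\epsilon_H=f^2/(2\mathcal N^2)$. The standard slow-roll formulas give

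$$
A_s\simeq\frac{\Lambda\mathcal N^2}{12\pi^2f^2},\qquad n_s\simeq1-\frac2{\mathcal N},\qquad r\simeq\frac{8f^2}{\mathcal N^2}. \tag{8}
$$

Here $\mathcal N=\mathcal N_1+\Delta N$, where $\mathcal N_1$ is the value at $\beta_1$ and $\Delta N$ counts the e-folds from horizon crossing to $\beta_1$.

For example, $f=1$ and $\mathcal N=65$ give $n_s\simeq0.969$ and $r\simeq2\times10^{-3}$, compatible with Planck and BICEP/Keck [14]. The amplitude $A_s=2.1\times10^{-9}$ then measures the bare vacuum energy, $\Lambda^{1/4}\simeq7\times10^{15}$ GeV.

### B. Selective self-tuning

On the reference history, define $\bar j=a^{-3}\int_0^t a^3dt'$. Since $\bar H$ decreases, $d\bar j/dt=1-3\bar H\bar j>0$. The reference quantities can therefore be written as functions $\bar H(j)$ and $\bar W(j)$ on $0<j\le j_*\equiv\bar j(2a_f)$. Near $a=0$, $\bar j$ is $a^2$ times a nonvanishing analytic function. So $j\bar H$ and $j^2\bar W$ are smooth in $\sqrt j$, with limits $1/5$ and $4/25$.

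Introduce

$$
\nu=j\vartheta-\gamma,\qquad \Phi(\nu)=\tfrac16\left(\sqrt{\nu^2+\ell^2}-\ell\right),
$$

where $0<\ell\le1$ and $\gamma$ is a large constant. The function $\Phi$ is even, with $\Phi''>0$ and $|\Phi'|<1/6$. At late times $F$ will equal

$$
F_L=\psi+\frac{\gamma-\Phi(\nu)}{j^2}+\frac{6\bar H(j)\,\nu}{j}-\int_j^{j_*}\frac{\bar W(j')}{j'}\,dj' . \tag{9}
$$

With $x=Hj$, Eq. (2) gives

$$
x=j\bar H-\Phi'/6,\qquad \dot j=1-3x,
$$

$$
j\dot\nu=(1-3j\bar H+3j^2\bar H')\,\nu+\Phi-\tfrac12j^2(W-\bar W), \tag{10}
$$

$$
j^3\dot\psi=2\gamma(1-3x)-j^2\bar W-6j^2\bar H'\nu+\nu\Phi'-2\Phi . \tag{11}
$$

The system (10) contains none of $\Lambda$, $\psi$ and $\gamma$. The constraint $F=\Lambda+\rho$ only determines $\psi$. The reference history, with $\nu=0$ and $j=\bar j(a)$, is thus an exact solution for every $\Lambda$ for which this $\psi$ is positive.

As $j\to0$, Eq. (9) reduces, with relative corrections $O(\sqrt j)$, to the scale-free function

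$$
F_R=\psi+\frac{j\vartheta-q(\nu)}{j^2},\qquad q=\frac2{25}-\frac\nu5+\Phi(\nu). \tag{12}
$$

For $F_R$ with radiation, set $\mu=j^2W/2$ and $\mu_*=2/25$. Then

$$
\frac{d\nu}{d\tau}=q(\nu)-\mu,\qquad \frac{d\mu}{d\tau}=\frac53\,\Phi'(\nu)\,\mu,\qquad x=\frac15-\frac{\Phi'}6\in\left(\frac{31}{180},\frac{41}{180}\right). \tag{13}
$$

*The vacuum state.* Since $q(0)>0$ and $q'<-1/30$, the function $q$ has a single zero $\nu_0>0$. It attracts every vacuum solution of Eq. (13). There $x=x_0<1/5$, and

$$
\epsilon_H=\frac1{x_0}-3\in\left(2,\frac{87}{31}\right),\qquad \Lambda-\psi=\frac{\Gamma}{j^2},\qquad S=\Lambda j,\qquad \Gamma\equiv\gamma+\nu_0 . \tag{14}
$$

The residual $\Lambda-\psi$ is proportional to $H^2$, and it decays faster than radiation.

*The radiation era.* The point $(\nu,\mu)=(0,\mu_*)$ has $3H^2=\rho$. Consider the Volterra-type function

$$
V=\tfrac53\Phi(\nu)+\mu-\mu_*-\mu_*\ln(\mu/\mu_*),\qquad \frac{dV}{d\tau}=\tfrac53\,\Phi'(\nu)\left[\Phi(\nu)-\frac\nu5\right]. \tag{15}
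$$

The derivative is negative for $\nu\neq0$, and $V$ has compact sublevel sets in $\mu>0$. The only invariant set within $\nu=0$ is the fixed point. By LaSalle's principle, every solution with $\mu>0$ converges to the standard radiation era.

The overshoot is bounded. Suppose that initially $0\le\nu\le\nu_0+1$ and $0<\mu\le\mu_*$. Since $q(\nu_0+1)<0$, $\nu$ never exceeds $\nu_0+1$. It cannot become negative while $\mu<\mu_*$. If $\mu$ reaches $\mu_*$, then $V\le\frac53\Phi(\nu_0+1)$ from that time on. Hence $|\nu|\le\nu_0+1$ always.

*Choice of $\gamma$.* Let $d=\frac12\inf(1-3j\bar H)$, so that $0<d\le1/5$. Consider the set

$$
|\nu|\le\nu_0+2,\qquad 0<j\le j_*,\qquad 1-3x\ge d . \tag{16}
$$

Differentiating Eq. (9) gives, uniformly on this set and in its limit $j\to0$,

$$
M_{\vartheta\vartheta}=6+\Phi'',\qquad j^2M_{\vartheta j}=\gamma\Phi''+O(1),\qquad j^4M_{jj}=\gamma^2\Phi''+O(\gamma).
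$$

Therefore $j^4\det M=6\gamma^2\Phi''+O(\gamma)$, while Eq. (11) gives $j^3\dot\psi\ge2\gamma d+O(1)$. Fix $\gamma>1$ so large that $M>0$ and $\dot\psi>0$ hold uniformly on (16). This choice does not involve $\Lambda$.

### C. Graceful exit

It remains to join Eqs. (6) and (12) while keeping $M$ non-negative. Use the scaling symmetry to set $\Lambda=1$, and take $S$ as the time variable.

Choose functions $L(S)>0$ and $\eta(S)\in(0,1)$. Define an orbit, with $u=\sqrt\psi$, by

$$
\frac{u_S}{u}=\frac1L,\qquad \beta_S=\frac1u,\qquad \xi=\frac Su-\beta,\qquad H=\frac{\eta}{3S},\qquad \dot S=1-\eta .
$$

The orbit is a graph $\xi=\bar\xi(\beta)$, with $\xi_S=-S/(uL)$. Put $s=\xi-\bar\xi(\beta)$ and

$$
h=\frac1{u^2}+\frac{6H}{u}\,s-\frac{\kappa}{2}\,s^2+O(s^3), \tag{17}
$$

where all coefficients are regarded as functions of $\beta$.

On $s=0$ this gives $F=1$ and $F_\vartheta=6H$. Differentiating $h=u^{-2}$ along the orbit gives $h_\beta=-2(1-\eta)/(uL)$, which is $F_j=-\dot\psi$. The relation $\vartheta=S-u\beta$ gives $2\dot\vartheta=-j\dot\psi$. So the orbit solves Eq. (2) for any $\kappa$.

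The matrix $M$ is congruent to $\mathrm{diag}(6,0)-\mathrm{Hess}\,h$. In the basis formed by $\partial_\xi$ and the tangent $(\xi_S,\beta_S)$, its diagonal entries are $6+\kappa$ and $T$. Its off-diagonal entry is $B=6(\xi-H/u)_S$. Substitution gives

$$
T=6\xi_S^2-\xi_S(h_\xi)_S-\beta_S(h_\beta)_S=\frac{2}{u^2L^2}\left[3S^2-1-(1-\eta)L_S-\frac{\eta L}{S}\right]. \tag{18}
$$

The derivative of $H$ has cancelled. Thus $T>0$ is equivalent to the linear inequality

$$
(1-\eta)L_S+\eta L/S<3S^2-1 . \tag{19}
$$

Let $S_1>1/\sqrt3$ be the value of $S$ at $\beta_1$. Three profiles satisfy Eq. (19):

- The inflationary profile $(L_{\rm inf},\eta_{\rm inf})$ does, because Eq. (6) gives $T=\beta_S^2/f^2$.
- A constant $L_0<S_1(3S_1^2-1)$ does for $S\ge S_1$, with any $\eta\in(0,1)$.
- The self-tuned profile from Eq. (14), $L_R=S(S^2-\Gamma)/\Gamma$ with $\eta=3x_0$, does for $S>\sqrt\Gamma$. Indeed, $\Gamma>1$ makes both $(L_R)_S$ and $L_R/S$ smaller than $3S^2-1$.

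Suppose $L_a$ and $L_b\le L_a$ satisfy Eq. (19) with the same $\eta$. Let $\chi$ be a smooth step rising from 0 to 1. Then $(1-\chi)L_a+\chi L_b$ also satisfies Eq. (19), since the extra term $(1-\eta)\chi_S(L_b-L_a)$ is non-positive.

Now take $S_1<S_1'<S_1''$ close together. Choose $L_0$ below $L_{\rm inf}$ on $[S_1',S_1'']$, and increase $\gamma$ if necessary so that $\sqrt\Gamma>S_1''$. The exit has four steps:

1. Follow the inflationary profile up to $S_1'$.
2. Switch from $L_{\rm inf}$ to $L_0$ on $[S_1',S_1'']$.
3. Bring $\eta$ smoothly to $3x_0$ before $S=\sqrt\Gamma$.
4. Switch from $L_0$ to $L_R$ just above $\sqrt\Gamma$, where $0<L_R<L_0$.

After step 3, $\epsilon_H=3(1-\eta)/\eta$ already has the value (14). Inflation can therefore end within a fraction of an e-fold after $\beta_1$.

Integrate $u$ and $\beta$ backward from the self-tuned values $u^2=1-\Gamma/S^2$ and $\beta=\sqrt{S^2-\Gamma}$. For $S\le S_1'$ this reproduces the inflationary orbit, up to the normalization of $\psi$ and the origin of $\beta$. These fix $c_0$ and $\beta_0$.

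Finally, set

$$
6+\kappa=B^2/T+\lambda ,
$$

so that the determinant in the above basis is $\lambda T$. Choose $\lambda$ smooth, zero for $S\le S_1$, positive for $S>S_1$, and equal to its value for $F_R$ after step 4. That value is positive by Sec. II B. Since $B=0$ on the inflationary orbit, Eq. (17) without its remainder is exactly Eq. (6) for $S\le S_1$.

After step 4, switch on the cubic Taylor remainder of $F_R/\psi$. This changes neither the orbit nor $M$ on it. Let $\beta_2$ be a point beyond all these switches. Let $\alpha$ vanish for $S\le S_1'$, rise monotonically, and equal $\alpha_0$ for $\beta\ge\beta_2$.

Along the exit, $H>0$ and $\dot\psi>0$, and $M>0$ for $S>S_1$. Its duration is finite. This proves statements 1 and 2.

### D. Recovery of the standard history

For $\beta\ge\beta_2$, set $F=F_R+\chi(\beta)(F_L-F_R)$, where $\chi$ rises from 0 to 1 on $[\beta_2,\beta_2+1]$. The vacuum orbit arrives at $\beta_2$ with $(\nu,\mu)=(\nu_0,0)$. Reheating is represented by any data

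$$
0\le\nu\le\nu_0+1,\qquad 0<\mu\le\mu_*\qquad\text{at }\beta=\beta_2 . \tag{20}
$$

Normalize $a$ so that the matter densities equal the reference ones. The constraint gives $j\sim\Lambda^{-1/2}$ at $\beta_2$. Hence $W=2\mu/j^2\sim\Lambda$, and $a_2\to0$ as $\Lambda\to\infty$.

Let $N=\ln a$ and $Z=(\ln[j/\bar j(a)],\nu)$. On any fixed interval of $N-\ln a_2$, the evolution converges to that of Eq. (13) as $\Lambda\to\infty$. This includes the interval where $\chi$ varies. The limiting solution lies strictly inside (16) and tends to $Z=0$. So for large $\Lambda$, $|Z|$ becomes smaller than any prescribed number at a time $N_3$, with $N_3-\ln a_2$ independent of $\Lambda$. Up to that time $M>0$ and $\dot\psi>0$. We may take $N_3$ late enough that $F=F_L$.

From then on $Z=0$ is an exact solution. The Jacobian there differs from that of Eq. (13) by $O(a)$. With $N$ as time, the latter has characteristic polynomial

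$$
X^2+X+\tfrac{10}{3}\Phi''(0)=X^2+X+\frac{5}{9\ell}.
$$

Its roots are complex, with real part $-1/2$. In a norm adapted to them, for small $|Z|$ and $a\le a_f$,

$$
\frac{d\ln|Z|}{dN}\le-\frac12+C_1a+C_1|Z|,
$$

where $C_1$ does not depend on $\Lambda$. Since $\int a\,dN\le a_f$, we obtain

$$
|Z|\le|Z(N_3)|\,e^{C_1a_f+1}\,e^{-(N-N_3)/2}
$$

as long as $C_1\int|Z|\,dN\le1$. For small $|Z(N_3)|$, the bound itself keeps this integral below 1, so it holds up to $a_f$. It also keeps the solution inside (16), where $j$ and $\psi$ increase and $F$ remains $F_L$. As $H/\bar H=1+O(|Z|)$, statement 3 follows.

The matter era does not depend on a delicate match to $\bar H$. Suppose $F_R$, which contains no information about dust, is used in a dust universe. Then $d\ln\mu/d\tau=2-9x$, with a fixed point at $x=2/9$ and $\nu=-4\ell/3$. The Jacobian there has trace $q'<0$ and determinant $3\mu\Phi''/2>0$, so the point is stable. It has

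$$
a\propto t^{2/3},\qquad \frac{3H^2}{\rho}=\frac{2/27}{2/25+17\ell/45}.
$$

For small $\ell$ the ratio approaches $25/27$. The reference functions in Eq. (9) remove this 7% offset and add the late acceleration.

### E. Perturbations

Use the gauge $\delta\psi=0$. Up to a boundary term,

$$
\frac R2+\frac{K^2}3=\frac12\left({}^{(3)}\!R+\sigma_{ij}\sigma^{ij}\right),
$$

where $\sigma_{ij}$ is the shear. The other gravitational terms involve the spatial metric only through its determinant, apart from $a_\mu a^\mu$, which is already of second order. Tensor and vector modes therefore have the quadratic action of general relativity. In particular, $c_T=1$ and the Planck mass is constant.

For scalar modes, take the lapse $1+A$ and the spatial metric $a^2e^{2\zeta}\delta_{ij}$. Let $p=k/a$ and $z=(\delta\vartheta,\delta j)$. Describe each fluid $I$ by its sound speed $c_I$, its momentum potential $Q_I$, and $\delta_I=\delta\rho_I/W_I$. Put $Q=\sum_IQ_I$.

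The term $-2\vartheta K$ is integrated by parts. The shift $N^i$ then enters the quadratic Lagrangian as

$$
(2\delta\vartheta+Q)\,\partial_iN^i+\tfrac13(\partial_iN^i)^2 .
$$

Eliminating it and using Eq. (2) gives

$$
\begin{aligned}
\frac{\mathcal L_2}{a^3}={}&-6\,\delta\vartheta\,\dot\zeta+p^2\zeta^2-\tfrac12z^TMz-3\,\delta\vartheta\,Q-\tfrac34Q^2\\
&+A\left(6H\delta\vartheta-y\,\delta j+2p^2\zeta-\delta\rho\right)+\tfrac12\alpha p^2A^2\\
&+\sum_I\left[(\delta_I+3\zeta)(\dot Q_I+3HQ_I)-\tfrac12W_Ic_I^2\delta_I^2-\frac{p^2Q_I^2}{2W_I}\right].
\end{aligned} \tag{21}
$$

There is one scalar mode in addition to those of matter.

*Inflation and the onset of the exit.* For $S\le S_1'$ there is no matter and $\alpha=0$. Define $e=(1,6H/y)$, $M_{ee}=e^TMe$ and $M_{ej}=(Me)_j$. Eliminating $A$ and $z$ yields

$$
\frac{\mathcal L_2}{a^3}=\frac{18}{M_{ee}}\dot\zeta^2-\left[\mathcal Fp^2+\frac{2\det M}{y^2M_{ee}}\,p^4\right]\zeta^2,\qquad
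\mathcal F=\frac1a\frac{d}{dt}\left(\frac{6aM_{ej}}{yM_{ee}}\right)-1 . \tag{22}
$$

For Eq. (6), $\det M=0$ and $18/M_{ee}=\mathcal F=\epsilon_H$, which is the canonical action. Both coefficients stay positive up to $S_1'$ if it is close enough to $S_1$. Since $\det M\ge0$, this stage is stable.

*The rest of the history.* Now $M>0$, $0\le\alpha\le1$ and $\dot\alpha\ge0$. Define

$$
b=(Mz)_\vartheta,\qquad D=y\,\delta j-\alpha p^2A,\qquad \Xi=\frac{p^2}3+\frac W2,\qquad \Sigma=\delta\rho+3\delta P .
$$

Varying $\delta j$, $A$ and $\delta\vartheta$ in Eq. (21) gives

$$
yA=-(Mz)_j,\qquad D=6H\delta\vartheta+2p^2\zeta-\delta\rho,\qquad \dot\zeta=HA-\frac Q2-\frac b6 .
$$

The remaining variations, together with the time derivative of the second relation, give the closed system

$$
\begin{aligned}
\delta\dot\vartheta+2H\delta\vartheta&=-\Xi A-\tfrac16(D+\Sigma),\\
\dot D+3HD&=-\Xi b+(6\dot H+3W)\,\delta\vartheta,\\
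\dot\delta_I&=-p^2Q_I/W_I-3\delta\vartheta-3HA+\tfrac12b,\\
\dot Q_I+3HQ_I&=W_I(c_I^2\delta_I+A).
\end{aligned} \tag{23}
$$

Introduce

$$
E_g=z^TMz+\alpha p^2A^2-\frac{D^2}{2p^2}.
$$

Since $D^2\le3(y\,\delta j)^2+\frac32\alpha^2p^4A^2$, at large $p$ the quantity $E_g$ is comparable to $|z|^2+\alpha p^2A^2$.

The Hamiltonian density of Eq. (21) is

$$
\tfrac12E_g+\tfrac12\sum_I\left(W_Ic_I^2\delta_I^2+p^2Q_I^2/W_I\right),
$$

plus terms that can be absorbed in this expression at large $p$, and a term of order $\delta\rho^2/p^2$. The last is the usual Jeans term. There is therefore no ghost.

To exclude gradient instabilities, differentiate $E_g$. The definitions give

$$
\frac{d}{dt}\left(z^TMz+\alpha p^2A^2\right)=2b\,\delta\dot\vartheta-2A\dot D+z^T\dot Mz+2\dot yA\,\delta j+(2H\alpha-\dot\alpha)p^2A^2 .
$$

On substituting Eq. (23), the two terms proportional to $\Xi Ab$ cancel. The term $-bD/3$ cancels against the derivative of $-D^2/(2p^2)$. The $\dot\alpha$ term is non-positive. Everything else is bounded by a $k$-independent multiple of $E_g+\Sigma^2$.

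For the fluids, set $\theta_I=p^2Q_I/W_I+6\,\delta\vartheta/(2-\alpha)$. The terms $p^2A$ cancel, leaving

$$
\dot\delta_I=-\theta_I+O(z),\qquad
\dot\theta_I+(2-3c_I^2)H\theta_I=c_I^2p^2\delta_I-\frac{\Sigma}{2-\alpha}+O(z), \tag{24}
$$

where $O(z)$ has $k$-independent coefficients. With labels $r$ and $d$ for radiation and dust, the positive norm

$$
E=E_g+\delta_r^2+\frac{3\theta_r^2}{p^2}+\delta_d^2+\theta_d^2
$$

satisfies $\dot E\le C(t)E$ for all large $k$, with $C(t)$ independent of $k$. No growth rate increases with wavenumber, which proves statement 4.

*Short wavelengths.* For $\alpha=\alpha_0$, the first two equations of (23) describe a wave with

$$
c_\pi^2=\frac{2-\alpha_0}{18\alpha_0}\,\frac{\det M}{M_{jj}}\simeq\frac{2-\alpha_0}{3\alpha_0},
$$

where the last form holds for large $\gamma$.

Take $p\to\infty$ with $E$ bounded. Then $A=O(1/p)$ and $D=O(p)$, so $z$ is a multiple of $b$ up to $O(1/p)$. The second equation of (23) gives $b=-\dot D/\Xi+O(1/p)$. After an integration by parts, the $O(z)$ terms in the dust equations contribute only $O(1/p)$. In the limit,

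$$
\ddot\delta_d+2H\dot\delta_d=4\pi G_N(\delta\rho+3\delta P),\qquad G_N=\frac{G}{1-\alpha_0/2}. \tag{25}
$$

This is statement 5. The value of $G_N$ agrees with that of khronometric gravity [11].

*Long wavelengths.* At $k=0$, a constant $\zeta$ with all other perturbations zero solves Eq. (21) at every stage. In vacuum, the other solution has $\delta\vartheta\propto a^{-3}$. Modes far outside the horizon therefore carry the spectra (8) through the exit unchanged. If reheating is adiabatic, they enter the radiation era as the usual adiabatic mode.

## III. Conclusion

A single action, with couplings independent of $\Lambda$, turns a bare cosmological constant into a plateau inflation compatible with the measured spectra. It then screens that constant and approaches the $\Lambda$CDM expansion. The exit is the same for every $\Lambda>0$, and the radiation era is a global attractor of the self-tuning phase. The whole history has luminal gravitational waves and is free of ghosts and gradient instabilities. This supplies the selective and stable realization, with primordial spectra, that was left open in Ref. [4].

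The result has definite limits:

- The theory has a preferred foliation, and its scalar is superluminal for small $\alpha_0$. Solar System tests favor small values in khronometric gravity [15]; a post-Newtonian analysis of Eq. (1) has not been made here.
- The function $F$ is constructed for the purpose. The observed dark-energy and equality scales enter as parameters and are not explained.
- The bound (4) holds up to an arbitrary but preassigned $a_f$. The constants $\gamma$ and $C$ and the threshold on $\Lambda$ are shown to exist but are not evaluated.
- Reheating is an input, through the data (20).
- After inflation, perturbations near the horizon scale need not follow general relativity. Their effect on the microwave background remains to be computed, as do nonlinear and quantum corrections.
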